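\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Main}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\newtheorem{Not}[Thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\qlbar}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\smallsetminus}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\Dt}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cFl}{\mathcal{F}l}
\newcommand{\cGr}{\mathcal{G}r}
\DeclareMathOperator{\Fl}{Fl}
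\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Homology of truncated affine Springer fibers]
{An optimal regularity bound for homology of truncated affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezrukavnikov and Varshavsky proved that, for a regular semisimple element $\gm\in G(k((t)))$ in good position, the $\ell$-adic homology of the intersection of the affine Springer fiber $\Fl_\gm$ with a union of sufficiently regular Schubert varieties injects into the homology of $\Fl_\gm$. Their proof gives no bound on the regularity.

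We show that regularity $v(\gm)+h(\gm)+2$ is enough, where $v(\gm)$ is the largest root valuation of $\gm$ and $h(\gm)$ measures the position of its centralizer. This holds for every regular semisimple $\gm$, with integral or torsion coefficients, and the injection is split. We also show that the bound is optimal: for all positive integer values of $v(\gm)$ and $h(\gm)$ it is attained in $\GL_5$.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Throughout, $k$ is an algebraically closed field, $\C{O}=k[[t]]$, $K=k((t))$, and $G$ is a connected reductive $k$-group with maximal torus $T$, root system $\Phi$, Weyl group $W$ and coroot lattice $\La$. Let $I\subseteq G(\C{O})$ be the preimage of a Borel subgroup containing $T$, and let $\Fl$ be the affine flag variety of the simply connected cover $G^{\rm sc}$ of the derived group. The $I$-orbits in $\Fl$ are indexed by $\wt{W}=W\ltimes\La$, and we write $\Fl^{\leq w}$ for the closure of $Iw$. Let $\pi:\wt{W}\to\wt{W}/W=\La$ be the projection. As in \cite{BV1}, an element $w$ is called {\em $m$-regular} if $|\lan\al,\pi(w)\ran|\geq m$ for all $\al\in\Phi$.

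\smallskip

Let $\gm\in G(K)$ be a regular semisimple element whose affine Springer fiber $\Fl_\gm=\{[g]\in\Fl\mid g^{-1}\gm g\in I\}$ is non-empty. For $Z\subseteq\Fl$ put $Z_\gm:=Z\cap\Fl_\gm$. Every finite subset $\Omega\subseteq\wt{W}$ gives maps
\begin{equation}\label{Eq:map}
H_i\Big(\bigcup_{w\in\Omega}\Fl^{\leq w}_\gm\Big)\longrightarrow H_i(\Fl_\gm).
\end{equation}
Suppose that $\gm$ is in {\em good position}, that is, the maximal split torus of its centralizer lies in $T_K$. Bezrukavnikov and Varshavsky \cite[Theorem~0.1]{BV1} proved that there is an integer $m$, depending on $\gm$, such that the maps \eqref{Eq:map} with $\qlbar$-coefficients are injective whenever $\Omega$ consists of $m$-regular elements. They apply this to weighted orbital integrals in \cite{BV2}. Their $m$ comes from the stabilization of an ascending chain of submodules, so the proof does not estimate it. We know of no estimate in the literature.

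\smallskip

Our bound involves two invariants. Choose a finite Galois extension $K'/K$, with ring of integers $\C{O}'$, and $g_0\in G(K')$ such that $\tau:=g_0^{-1}\gm g_0$ lies in $T(K')$. Normalize the valuation by $\val(t)=1$, and set
\[
v(\gm):=\max_{\al\in\Phi}\val(1-\al(\tau)).
\]
For a Borel subgroup $\mathbf{B}=TU_{\mathbf{B}}$ write $g_0^{-1}\in U_{\mathbf{B}}(K')\,t_{\mathbf{B}}\,G(\C{O}')$ with $t_{\mathbf{B}}\in T(K')$. If $\al$ is the only root of $\mathbf{B}$ which is not a root of $\mathbf{B}'$, then $\val(t_{\mathbf{B}})-\val(t_{\mathbf{B}'})=e\check{\al}$ in $X_*(T)\otimes\B{Q}$ for some $e\geq0$. Let $h(\gm)$ be the largest of these numbers $e$. Neither invariant depends on the choices. One has $h(\gm)=0$ if $\gm\in T(K)$, and $h(\gm)\leq v(\gm)$ if $\gm\in G(\C{O})$ (Lemma~\ref{L:edge}(a)).

\smallskip

Homology is taken with coefficients in $\B{L}=\B{Z}/\ell^j$, $\B{Z}_\ell$ or $\qlbar$, where $\ell$ is invertible in $k$. When $k=\B{C}$ we also allow singular homology with $\B{L}=\B{Z}$. Our main result makes no assumption on the position of $\gm$ or on the characteristic.

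\begin{Main}\label{T:main}
Let $m$ be an integer such that
\[
m\geq v(\gm)+h(\gm)+2.
\]
Then for every finite set $\Omega$ of $m$-regular elements and every $i\in\B{Z}$, the map \eqref{Eq:map} is a split injection.
\end{Main}

In particular, $m\geq 2v(\gm)+2$ is enough for $\gm\in G(\C{O})$, and $m\geq v(\gm)+2$ is enough for $\gm\in T(\C{O})$. The bound of Theorem~\ref{T:main} cannot be lowered by one.

\begin{Main}\label{T:sharp}
Assume that $k$ has characteristic zero and $\B{L}=\qlbar$.

\smallskip

(a) For all integers $v,h\geq1$ there exist $\gm\in\GL_5(K)$ with $v(\gm)=v$ and $h(\gm)=h$, and a set $\Omega$ of two $(v+h+1)$-regular elements, such that \eqref{Eq:map} is not injective for $i=6v-3$.

\smallskip

(b) For every integer $v\geq2$ there exist a diagonal $\gm\in\GL_3(\C{O})$ with $v(\gm)=v$, and a set $\Omega$ of two $(v-1)$-regular elements, such that \eqref{Eq:map} is not injective for $i=6v-8$.
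\end{Main}

For the elements of part~(a), the least possible $m$ is therefore exactly $v(\gm)+h(\gm)+2$. The elements of part~(b) are split and in good position. For them we only locate the least $m$ between $v(\gm)$ and $v(\gm)+2$, but this already shows that no $m$ works for all $\gm\in T(\C{O})$.

\smallskip

Theorem~\ref{T:main} is an immediate consequence of the following result, which also describes the cokernel.

\begin{Main}\label{T:dec}
Let $m$ be as in Theorem~\ref{T:main}. Then $\Fl_\gm$ has a partition into locally closed subvarieties $E_p$ with the following properties.

\smallskip

(a) For every $m$-regular $w$, the variety $\Fl^{\leq w}_\gm$ is a finite union of the $E_p$.

\smallskip

(b) Each $E_p$ is an iterated affine bundle, of some rank $d_p$, over a projective subvariety $Y_p$ of an affine Springer fiber of a Levi subgroup.

\smallskip

(c) If $X_0\subseteq\Fl_\gm$ is closed and is a finite union of the $E_p$, then the natural map $H_i(X_0)\to H_i(\Fl_\gm)$ extends to an isomorphism
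\[
H_i(X_0)\oplus\bigoplus_{E_p\not\subseteq X_0}H_{i-2d_p}(Y_p)(d_p)\overset{\sim}{\longrightarrow}H_i(\Fl_\gm).
\]
\end{Main}

To prove part~(c), one has to extend every Borel--Moore cycle on $E_p$ to a compact cycle with controlled support. For this we multiply $\gm$ by a variable central element of the Levi subgroup. The part of the discriminant which is responsible for the affine bundle then moves away from $t=0$. As a result, the bundle becomes a product and can be compactified fiberwise. Specializing back gives the required cycles, and Weierstrass preparation bounds their support. This replaces both the equivariant localization and the Noetherian argument of \cite{BV1}.

\smallskip

Several ingredients come from earlier work. The partition is a variant of the Arthur--Kottwitz reduction, which Chen \cite{Ch1} used to study purity of the truncated fibers of Chaudouard and Laumon \cite{CL}. We define it by a nearest point construction, as in \cite{Be}. It rests on Arthur's orthogonal families \cite{Ar} and on an inequality of Goresky, Kottwitz and MacPherson \cite{GKM1}. The affine bundles go back to \cite{KL}; see also \cite[Proposition~3.1.6]{BV1}. Deformations which separate the zeros of the discriminant were used in this subject by Laumon \cite{La} and later by Chen \cite{Ch2}. Ours takes place in the Beilinson--Drinfeld Grassmannian with an Iwahori level, as in \cite{Ga}. No purity hypothesis is used.

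\smallskip

Section~1 contains the combinatorics which produces the constant $2$. In Section~2 we construct the partition and compare it with Schubert varieties. In Section~3 we carry out the deformation and prove Theorem~\ref{T:dec}. Theorem~\ref{T:sharp} is proved in Section~4.

\section{Combinatorics of alcoves}

\subsection{Positive pairs}

\begin{Not}\label{N:roots}
(a) Equip $V:=\La\otimes\B{R}$ with a $W$-invariant scalar product. For a Weyl chamber $C\subseteq V$ let $\Phi_C\supseteq\Dt_C$ be the positive and the simple roots, and put $\rho_C:=\frac12\sum_{\al\in\Phi_C}\check{\al}$. We write $q\leq_C q'$ if $q'-q$ is a non-negative real combination of the $\check{\al}$ with $\al\in\Dt_C$.

\smallskip

(b) Let $A_0\subseteq V$ be the alcove corresponding to $I$. It has $0$ as a vertex and determines the length $l$ and the Bruhat order on $\wt{W}$. Put $\dt(yA_0,zA_0):=y^{-1}z$. If a wall $H$ does not separate alcoves $A$ and $B$, then
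\begin{equation}\label{Eq:refl}
\dt(A,B)<\dt(A,s_HB)=\dt(s_HA,B).
\end{equation}
Every relation $y<ys$, where $y=\dt(A,B)$ and $s$ is a reflection, is of this form.
\end{Not}

\begin{Emp}\label{E:order}
{\bf The semi-infinite order.} In the rest of this section we fix a chamber $C$ and write $\rho:=\rho_C$.

\smallskip

(a) The {\em positive side} of a wall $\{\al=j\}$, where $\al\in\Phi_C$, is $\{\al>j\}$. Let $\preceq$ be the order on alcoves generated by the relations $A\prec s_HA$, where $A$ lies on the negative side of $H$ (see \cite{Lu}).

\smallskip

(b) The order is invariant under translations by coweights. Two successive reflections show that $A\prec A+\check{\al}$ for $\al\in\Phi_C$. Let $A_+\subseteq C$ be the alcove with vertex $0$. If a coweight $\mu$ is a vertex of $A$, then reflections in walls through $\mu$ give $\mu-A_+\preceq A\preceq\mu+A_+$.

\smallskip

(c) By \cite[Proposition~1.2.5]{BV1}, we have $B\preceq B'$ if and only if $\dt(A_0-\mu,B)\leq\dt(A_0-\mu,B')$ for all sufficiently regular $\mu\in\La\cap C$.

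\smallskip

(d) We call a pair of alcoves $(A,B)$ {\em positive} if no wall has $A$ on its positive side and $B$ on its negative side. In the language of \cite{HN}, this says that $B$ lies in an acute cone based at $A$.
\end{Emp}

Parts (a) and (b) of the next lemma are a form of Schremmer's description of the Bruhat order \cite[Theorem~1.1]{Sc}.

\begin{Lem}\label{L:pairs}
(a) If $(A,B)$ is positive, $A'\preceq A$ and $B\preceq B'$, then $\dt(A,B)\leq\dt(A',B')$.

\smallskip

(b) If $\dt(A,B)\leq w$, then there is a positive pair $(A',B')$ such that $\dt(A',B')=w$, $A'\preceq A$ and $B\preceq B'$.

\smallskip

(c) If $(A,B')$ is positive and $\dt(A,B)\leq\dt(A,B')$, then $B\preceq B'$.
\end{Lem}

\begin{proof}
Let $O=A_0-\mu$ with $\mu\in\La\cap C$ sufficiently regular, and put $z:=\dt(O,A)$. If $(A,B)$ is positive, then no wall separates $A$ from both $O$ and $B$. Hence $l(zy)=l(z)+l(y)$ for $y=\dt(A,B)$.

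\smallskip

(a) Put $z':=\dt(O,A')$ and $w:=\dt(A',B')$. By \ref{E:order}(c) we have $z'\leq z$ and $zy\leq z'w$. The lifting property \cite[Proposition~2.2.7]{BB} and induction on $l(w)$ give $w'\leq w$ with $z'w\leq zw'$. Thus $zy\leq zw'$. Since $l(zy)=l(z)+l(y)$, we may cancel $z$ (see \cite[1.1.4(c)]{BV1}), and get $y\leq w'\leq w$.

\smallskip

(b) Join $\dt(A,B)$ to $w$ by relations \eqref{Eq:refl}. At each step reflect the second alcove if both lie on the negative side of $H$, and the first one otherwise. This gives a pair $(A',B')$ with all required properties except positivity. If a wall $H$ violates positivity, replace the pair by $(s_HA',s_HB')$. This lowers the first alcove and raises the second. The process stops, because the difference of the barycenters increases for $\leq_C$ and stays in one $W$-orbit.

\smallskip

(c) Since the lengths of $z$ and $\dt(A,B')$ add, we have $z\dt(A,B)\leq z\dt(A,B')$. Now apply \ref{E:order}(c).
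\end{proof}

\subsection{Reduction to Levi subgroups}

\begin{Not}
For $J\subseteq\Dt_C$, let $\Phi_J$ be the root system with basis $J$, let $\wt{W}_J\subseteq\wt{W}$ be its affine Weyl group, and let $V_J$ be the span of its coroots. Write $q\mapsto q_J$ for the orthogonal projection $V\to V_J$, so that $\rho_J$ is the half-sum of the positive coroots of $\Phi_J$. For an alcove $A$, let $A_J$ be the alcove of $\Phi_J$ containing the projection of $A$. We put $\dt_J(A,B):=\dt(A_J,B_J)\in\wt{W}_J$, using $(A_0)_J$ as the base alcove.
\end{Not}

\begin{Lem}\label{L:levi}
Let $B\preceq B'$, $B_1\in\wt{W}_JB$ and $B'_1\in\wt{W}_JB'$. If $(B_1)_J\preceq(B'_1)_J$, then $B_1\preceq B'_1$.
\end{Lem}

\begin{proof}
The projection identifies $\wt{W}_JB$ with the set of alcoves of $\Phi_J$. Let $B_2\in\wt{W}_JB$ correspond to $(B'_1)_J$. An ascending chain from $(B_1)_J$ to $(B_2)_J$ lifts to $\wt{W}_JB$, so $B_1\preceq B_2$. It remains to show that $B_2\preceq B'_1$.

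The group $\wt{W}_J$ permutes the walls $\{\al=j\}$ with $\al\in\Phi_C\sm\Phi_J$ and preserves their positive sides. Take a descending chain of reflections from $B'$ to $B$, omit those lying in $\wt{W}_J$, and conjugate the others by suitable elements of $\wt{W}_J$. This gives a descending chain from $B'_1$ to some $B_3\in\wt{W}_JB$ which uses only such walls. Choose a $C$-dominant $\zeta\in\La$, orthogonal to $J$, such that $O:=B'_1-\zeta$ is on the negative side of all walls of this chain. Then $\dt(O,B_3)\leq\dt(O,B'_1)$ by \eqref{Eq:refl}.

Since $O_J=(B_2)_J$, reflecting $B_3$ successively in walls of $\Phi_J$ which separate it from $O$ leads to $B_2$. Hence $\dt(O,B_2)\leq\dt(O,B_3)$. The pair $(O,B'_1)$ is positive, so $B_2\preceq B'_1$ by Lemma~\ref{L:pairs}(c).
\end{proof}

\begin{Prop}\label{P:levi}
Let $A'\preceq A$ and $B\preceq B'$, and let $(A_1,B_1)\in\wt{W}_JA\times\wt{W}_JB$ be a positive pair. If $\dt_J(A_1,B_1)\leq\dt_J(A',B')$, then $\dt(A_1,B_1)\leq\dt(A',B')$.
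\end{Prop}

\begin{proof}
Lemma~\ref{L:pairs}(b) for $\Phi_J$ gives $\si\in\wt{W}_J$ with $(\si A')_J\preceq(A_1)_J$ and $(B_1)_J\preceq(\si B')_J$. By Lemma~\ref{L:levi} we get $\si A'\preceq A_1$ and $B_1\preceq\si B'$, and Lemma~\ref{L:pairs}(a) applies.
\end{proof}

\subsection{Regular elements}

By the {\em coefficients} of a vector we mean its coordinates in the basis of simple coroots.

\begin{Lem}\label{L:kappa}
Let $\Phi$ be irreducible of rank at least two. Every class of coweights modulo $\La$ contains an element $\kappa$ such that $A_+\preceq\kappa-A_+$ and all coefficients of $\rho-\kappa$ are greater than $-\frac12$.
\end{Lem}

\begin{proof}
Let $\omega$ be the dominant minuscule or zero coweight in the class. Put $J:=\{\al\in\Dt_C\mid\lan\al,\omega\ran=0\}$, and let $w_J$ be the longest element of the Weyl group of $\Phi_J$. On $\omega-w_JA_+$ every positive root takes values in $(0,1)$, so $w_JA_+=\omega-A_+$.

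Being an involution, $w_J$ is a product of reflections in pairwise orthogonal positive roots $\beta_i\in\Phi_J$ (for instance, Kostant's cascade). Put $\kappa:=\omega+\sum_i\check{\beta}_i$. Reflecting successively in the walls $\{\beta_i=1\}$, we get $A_+\preceq\sum_i\check{\beta}_i+w_JA_+=\kappa-A_+$.

We have $2\rho_J=\rho-w_J\rho=\sum_i\operatorname{ht}(\beta_i)\check{\beta}_i$, hence
\[
2(\rho-\kappa)=2(\rho-\rho_J-\omega)+\sum_i(\operatorname{ht}(\beta_i)-2)\check{\beta}_i.
\]
Only simple roots contribute negatively to the last sum, so its coefficients are at least $-1$.

If $\omega\neq0$, then $\Dt_C\sm J$ consists of one root $\al$, and $\rho-\rho_J-\omega=-\lan\al,\rho_J\ran\omega$ has positive coefficients. If $\omega=0$, we may take $\beta_1$ to be the highest root, and all coefficients of $\check{\beta}_1$ are at least $1$. This finishes the proof when $\operatorname{ht}(\beta_1)\geq3$. Otherwise $\Phi$ is of type $A_2$ and $\kappa=\check{\beta}_1=\rho$.
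\end{proof}

\begin{Prop}\label{P:reg}
Let $n\geq0$ be an integer, let $w\in\wt{W}$ be $(n+2)$-regular, and let $y\leq w$. Let $J\subseteq\Dt_C$ and $y_1\in\wt{W}_Jy$. Assume that the pair $(A_0,y_1A_0)$ is positive, and that

\smallskip

\quad (i) $\pi(y_1)_J\leq_C n\rho_J$;

\smallskip

\quad (ii) $\al<n$ on $y_1A_0$ for every $\al\in J$ which is orthogonal to $J\sm\{\al\}$.

\smallskip

\noindent Then $y_1\leq w$.
\end{Prop}

\begin{proof}
Lemma~\ref{L:pairs}(b) gives a positive pair $(A',B')=(zA_0,zwA_0)$ with $A'\preceq A_0$ and $yA_0\preceq B'$. The vector $\la:=\pi(zw)-\pi(z)$ is $W$-conjugate to $\pi(w)$, so positivity implies that $\lan\al,\la\ran\geq n+2$ for all $\al\in\Phi_C$.

By Proposition~\ref{P:levi}, it suffices to show that $\dt_J(A_0,y_1A_0)\leq\dt_J(A',B')$. This can be checked for each irreducible component of $\Phi_J$, so for this purpose we may assume that $\Phi_J$ is irreducible.

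If $J=\{\al\}$, then $\dt_J(A_0,y_1A_0)$ has length at most $n$, by positivity and (ii), while $\dt_J(A',B')$ has length at least $n+1$. Since $\wt{W}_J$ is dihedral, we are done.

Suppose that $|J|\geq2$. We work in $V_J$ and drop the index $J$. Put $\mu:=\pi(y_1)$. Choose $\kappa_1$ and $\kappa_2$ as in Lemma~\ref{L:kappa}, in the classes of $-\pi(z)$ and $\pi(z)+\la-\mu$ respectively. After a translation by the coroot lattice, $A'$ has the vertex $-\kappa_1$ and $B'$ has the vertex $\la-\kappa_1$.

By (i) we have $\la-\mu\geq_C2\rho$. So the coefficients of $\la-\mu-\kappa_1-\kappa_2$ are greater than $-1$. As they are integers, they are non-negative. Using \ref{E:order}(b), we obtain
\begin{gather*}
A'\preceq-\kappa_1+A_+\preceq-A_+\preceq A_0,\\
y_1A_0\preceq\mu+A_+\preceq\mu+\kappa_2-A_+\preceq\la-\kappa_1-A_+\preceq B'.
\end{gather*}
The required inequality now follows from Lemma~\ref{L:pairs}(a).
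\end{proof}

\section{A partition of the affine Springer fiber}

Since $\Fl_\gm$ is non-empty, neither its underlying set nor the numbers $v:=v(\gm)$ and $h:=h(\gm)$ change when $G$ is replaced by its adjoint group. In Sections~2 and~3 we therefore assume that $G$ is adjoint. We identify $\Fl$, up to a universal homeomorphism, with the neutral component of $LG/I$. Then $X:=(\Fl_\gm)_{\rm red}$ is the fixed locus of $\gm$, and all $\al(\tau)$ are units.

\subsection{Retractions in the building}

\begin{Emp}\label{E:building}
{\bf Buildings and norms} (see \cite{BT}). Let $K_1\supseteq k$ be a complete discretely valued field, with valuation trivial on $k$.

\smallskip

(a) Let $\C{B}(K_1)\supseteq V$ be the building of $G$ over $K_1$. Our convention is that a root element $x_\al(c)$ fixes $q\in V$ if and only if $\val(c)\geq\lan\al,q\ran$. Let $U_C$ be the unipotent group with roots $\Phi_C$. For $x\in\C{B}(K_1)$ there is a unique $\theta_C(x)\in V$ with $x\in U_C(K_1)\theta_C(x)$.

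\smallskip

(b) Fix a chamber $C_0$. From now on $\leq$ and $\rho$ stand for $\leq_{C_0}$ and $\rho_{C_0}$, and $q^+\in\ov{C}_0$ is the $W$-conjugate of $q\in V$. Let $\inv(x,x')$ be the $G(K_1)$-invariant function on pairs of points such that $\inv(q,q')=(q'-q)^+$ for $q,q'\in V$.

\smallskip

(c) For $\chi\in X^*(T)$, let $\mathsf{V}_\chi$ be the irreducible representation of $G$ with extremal weight $\chi$, let $\xi_\chi\neq0$ be a vector of this weight, and let $\pr_\mu$ be the projector to the weight space of $\mu$. Each point of $\C{B}(K_1)$ defines an additive norm on $\mathsf{V}_\chi\otimes K_1$ by the rules
\[
|\xi|_q=\max_\mu\big(\lan\mu,q\ran-\val(\pr_\mu\xi)\big),\qquad|\xi|_{gq}=|g^{-1}\xi|_q\qquad(q\in V,\ g\in G(K_1)).
\]
For an operator $\phi$ put $\|\phi\|_{x,x'}:=\sup_{\xi\neq0}(|\phi\xi|_{x'}-|\xi|_x)$. For $q,q'\in V$ we have $\|\pr_\mu\|_{q,q'}=\lan\mu,q'-q\ran$. Hence
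\begin{equation}\label{Eq:inv}
\|\id\|_{x,x'}=\lan\chi,\inv(x,x')\ran\quad\text{if $\chi$ is $C_0$-dominant.}
\end{equation}
If $\chi$ is $C$-dominant, then $u\xi_\chi=\xi_\chi$ and $u\pr_\chi u'=\pr_\chi$ for $u\in U_C$ and $u'\in U_{-C}$. Therefore
\begin{equation}\label{Eq:norm}
|\xi_\chi|_x=\lan\chi,\theta_C(x)\ran,\qquad\|\pr_\chi\|_{x,x'}=\lan\chi,\theta_C(x')-\theta_{-C}(x)\ran.
\end{equation}
\end{Emp}

\begin{Emp}\label{E:orth}
{\bf Orthogonal families} (compare \cite{Ar}).

\smallskip

(a) A family $(q_C)_C$ of points of $V$ is {\em orthogonal} if $q_C-q_{s_\al C}=e_{C,\al}\check{\al}$ with $e_{C,\al}\in\B{R}$ for all $C$ and all $\al\in\Dt_C$. We call the $e_{C,\al}$ its {\em edges}. For example, all edges of $(\rho_C)_C$ are equal to $1$. A minimal gallery from $C$ to $C'$ gives
\begin{equation}\label{Eq:gallery}
q_C-q_{C'}=\sum_{\al\in\Phi_C\sm\Phi_{C'}}e_\al\check{\al},
\end{equation}
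where $e_\al$ is one of the edges in the direction $\al$.

\smallskip

(b) Call the family {\em negative} if all its edges are $\leq0$, and let $D$ be its convex hull. By \eqref{Eq:gallery}, a $C$-dominant linear form attains its minimum on $D$ at $q_C$. So $D=\{p\in V\mid q_C\leq_Cp\text{ for all }C\}$, and the convex hull of a sum of two negative families is the sum of their convex hulls.

\smallskip

(c) Given $p\in V$ and a chamber $C$, define the chamber $C^p$ by
\[
\Phi_{C^p}=\{\al\in\Phi\mid\lan\al,p\ran>0\}\cup\{\al\in\Phi_C\mid\lan\al,p\ran=0\}.
\]
Then $p\in\ov{C^p}$. For a negative family, \eqref{Eq:gallery} shows that either $q_C=q_{C^p}$ or $(p,q_C)>(p,q_{C^p})$. Hence the face of $D$ on which $(p,\cdot)$ is minimal is the convex hull of $\{q_C\mid p\in\ov{C}\}$. Consequently, $p$ is the point of $D$ closest to $0$ if and only if it lies in this convex hull.
\end{Emp}

Part (a) of the following lemma is the form we need of results of \cite{Ar} and \cite{GKM1}.

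\begin{Lem}\label{L:edge}
Let $x\in\C{B}(K_1)$.

\smallskip

(a) The family $(\theta_C(x))_C$ is orthogonal, with edges $e_{C,\al}\geq0$. If $\tau_1\in T(K_1)$ fixes $x$, then $e_{C,\al}\leq\val(1-\al(\tau_1))$.

\smallskip

(b) Let $q\in V$ and $c\in\B{R}$ satisfy $\theta_C(x)-q\leq_Cc\rho_C$ for all $C$. Then $\inv(q,x)\leq c\rho$ and $\inv(x,q)\leq c\rho$.
\end{Lem}

\begin{proof}
(a) Write $x=uq$ with $q=\theta_C(x)$ and $u=u'x_\al(c)$, where $u'\in U_C\cap U_{s_\al C}$. If $\val(c)\geq\lan\al,q\ran$, then $\theta_{s_\al C}(x)=q$. Otherwise write $x_\al(c)=x_{-\al}(\pm c^{-1})\,\dot{s}\,x_{-\al}(\pm c^{-1})$, where $\dot{s}$ acts on $V$ as the reflection in $\{\al=\val(c)\}$. The last factor fixes $q$, so $\theta_{s_\al C}(x)=\dot{s}q$. In both cases $e_{C,\al}=\max(0,\lan\al,q\ran-\val(c))$.

If $\tau_1$ fixes $x$, then it fixes $q$, so $\al(\tau_1)$ is a unit. Moreover, the element $u^{-1}\tau_1u\tau_1^{-1}\in U_C(K_1)$ fixes $q$, hence so does its $\al$-component $x_\al((\al(\tau_1)-1)c)$. This gives the inequality.

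\smallskip

(b) Choose an alcove of $V$ whose closure contains $q$, with Iwahori subgroup $I_1$. Write $x\in I_1q'$ with $q'\in V$, and choose $C$ with $q'-q\in\ov{C}$. The group $I_1\cap U_{-C}(K_1)$ fixes $q$, hence $q'$. By the Iwahori factorization, $x=uq'$ with $u\in I_1\cap U_C(K_1)$. So $q'=\theta_C(x)$ and $\inv(q,x)=(q'-q)^+\leq c\rho$. The second inequality follows, because $(-\rho)^+=\rho$.
\end{proof}

\subsection{Construction of the partition}

Fix $m$ as in Theorem~\ref{T:main}, and put $n:=m-2\geq v+h$. For $x\in\C{B}(K)\subseteq\C{B}(K')$ put $\theta^\gm_C(x):=\theta_C(g_0^{-1}x)$. Thus $\lan\chi,\theta^\gm_C(x)\ran=|g_0\xi_\chi|_x$ for $C$-dominant $\chi$, and $h$ is the largest edge of $(\theta^\gm_C(0))_C$.

\begin{Emp}\label{E:base}
{\bf Base points.} We choose $a,b\in A_0$ and $\ve>0$ with the following properties, where $r:=n+\ve$.

\smallskip

(a) The coordinates of $a$ and $b$ in a basis of $\La$, together with $1$, are linearly independent over $\B{Q}$.

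\smallskip

(b) The edges of $(\theta^\gm_C(a))_C$ are at most $h+\ve$.

\smallskip

(c) For all $C$, $J\subseteq\Dt_C$ and $y_1\in\wt{W}$, the inequality $(y_1b-a)_J\leq_Cr(\rho_C)_J$ implies conditions (i) and (ii) of Proposition~\ref{P:reg}.

\smallskip

To achieve this, first take $b$ generic and close to $0$. Then take $\ve$ small compared with the distance from $b$ to the walls, and finally take $a$ generic and sufficiently close to $0$. Property (b) holds by continuity. In (c), condition (i) follows because $(\pi(y_1)-n\rho_C)_J$ is a coweight of $\Phi_J$, so that its coefficients lie in a fixed discrete set. Condition (ii) follows because $\lan\al,y_1b\ran\leq n+\ve+\lan\al,a\ran$, while the distance from $\lan\al,y_1b\ran$ to $\B{Z}$ exceeds $\ve+|\lan\al,a\ran|$.

From now on we identify a point $gI\in\Fl(k)$ with $gb\in\C{B}(K)$.
\end{Emp}

\begin{Emp}\label{E:strata}
{\bf The pieces.} (a) For $x\in X$ put
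\[
o_C:=-\theta^\gm_{-C}(a)-(r-v)\rho_C,\qquad p_C(x):=\big(\theta^\gm_C(x)-v\rho_C\big)+o_C.
\]
Both summands of $p_C(x)$ form negative families, by Lemma~\ref{L:edge}(a) and \ref{E:base}(b). Let $D(x)$ be the convex hull of the $p_C(x)$, and let $p(x)$ be its point closest to $0$. For $p\in V$ set
\[
E_p:=\{x\in X\mid p(x)=p\}\ \subseteq\ F_p:=\{x\in X\mid p\in D(x)\}.
\]

\smallskip

(b) By \ref{E:orth}(b), the set $F_p$ is defined by upper bounds on the functions $x\mapsto|g_0\xi_\chi|_x$, so it is closed. If $x\in F_p\sm E_p$, then $p(x)$ is strictly shorter than $p$.

\smallskip

(c) If $x\in E_p$ and $p\in\ov{C}$, then $p-p_C(x)$ is a linear combination of coroots orthogonal to $p$. This follows from \ref{E:orth}(c) and \eqref{Eq:gallery}.
\end{Emp}

\begin{Prop}\label{P:dist}
(a) If $x\in F_p$, then $\inv(a,x)\leq p^++r\rho$.

\smallskip

(b) If $x\in E_p$, then $p^++r\rho-\inv(a,x)$ involves only simple coroots orthogonal to $p^+$.
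\end{Prop}

\begin{proof}
Put $a':=g_0^{-1}a$ and $x':=g_0^{-1}x$. By \ref{E:orth}(b) we can write $p=q_1-q_2$, where
\[
\theta_C(x')-q_1\leq_Cv\rho_C\quad\text{and}\quad\theta_C(a')-q_2\leq_C(r-v)\rho_C\quad\text{for all }C.
\]
Lemma~\ref{L:edge}(b) gives $\inv(q_1,x')\leq v\rho$ and $\inv(a',q_2)\leq(r-v)\rho$. Choose $C$ with $p\in\ov{C}$, and let $\chi$ be $C$-dominant. For every weight $\mu$ of $\mathsf{V}_\chi$, formula \eqref{Eq:inv} gives
\begin{equation}\label{Eq:proj}
\|\pr_\mu\|_{a',x'}\leq\|\id\|_{a',q_2}+\|\pr_\mu\|_{q_2,q_1}+\|\id\|_{q_1,x'}\leq\lan\chi,r\rho_C\ran+\lan\mu,p\ran.
\end{equation}
Since $\id=\sum_\mu\pr_\mu$, we get $\|\id\|_{a',x'}\leq\lan\chi,p+r\rho_C\ran$. This proves (a).

For (b), let $\beta\in\Dt_C$ satisfy $\lan\beta,p\ran>0$, and let $\chi$ be a positive multiple of the corresponding fundamental weight. By \eqref{Eq:norm} and \ref{E:strata}(c),
\[
\|\pr_\chi\|_{a',x'}=\lan\chi,p_C(x)+r\rho_C\ran=\lan\chi,p+r\rho_C\ran.
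\]
For any other weight $\mu$, the root $\beta$ occurs in $\chi-\mu$, so the bound \eqref{Eq:proj} is strictly smaller. By the ultrametric inequality, $\|\id\|_{a',x'}=\lan\chi,p+r\rho_C\ran$, as required.
\end{proof}

\begin{Emp}\label{E:finite}
{\bf Finiteness.} On a Schubert variety, each function $|g_0\xi_\chi|_x$ is bounded, by \eqref{Eq:inv}, and takes values in a discrete set. So a Schubert variety meets only finitely many of the $E_p$. Together with Proposition~\ref{P:dist}(a), this shows that each $F_p$ is projective, and that a bounded subset of $V$ contains only finitely many $p$ with $E_p\neq\emptyset$.
\end{Emp}

\begin{Emp}
\begin{proof}[Proof of Theorem~\ref{T:dec}(a)]
Let $x,x_1\in E_p$ lie in the orbits $Iy$ and $Iy_1$, and assume that $y\leq w$. We have to show that $y_1\leq w$.

Note that $\inv(a,x)=(yb-a)^+$, and similarly for $x_1$. Choose $C$ and $u\in W$ such that $y_1b-a$ and $u(yb-a)$ lie in $\ov{C}$. Let $p'\in\ov{C}$ be the conjugate of $p$, and put $J:=\{\al\in\Dt_C\mid\lan\al,p'\ran=0\}$. By Proposition~\ref{P:dist}, both vectors belong to
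\[
p'+r\rho_C-\sum_{\al\in J}\B{R}_{\geq0}\check{\al}.
\]
Hence $\lan\chi,y_1b-a\ran=\lan\chi,u(yb-a)\ran$ for every $\chi\in X^*(T)$ vanishing on $V_J$. By \ref{E:base}(a), this forces $\chi\circ u=\chi$ and $\chi\circ y_1=\chi\circ y$ as affine functions on $V$. So $y_1y^{-1}$ acts trivially on $V/V_J$, that is, $y_1\in\wt{W}_Jy$.

The pair $(A_0,y_1A_0)$ is positive for $C$, because $y_1b-a\in\ov{C}$. Finally, $(y_1b-a)_J\leq_Cr(\rho_C)_J$. By \ref{E:base}(c) and Proposition~\ref{P:reg} we conclude that $y_1\leq w$.
\end{proof}
\end{Emp}

\subsection{Parabolic description of the pieces}

Fix $p$ with $E_p\neq\emptyset$. Let $P=MN\supseteq T$ be the parabolic subgroup with roots $\{\al\mid\lan\al,p\ran\geq0\}$, where $M\supseteq T$ is the Levi factor. Choose $\zeta\in\La$ in the same face of the Weyl fan as $p$, and let $\wt{W}_M$ be the affine Weyl group of $M$.

\begin{Emp}\label{E:rational}
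{\bf Rationality.} For $\si\in\operatorname{Gal}(K'/K)$, the element $n_\si:=g_0^{-1}\si(g_0)$ normalizes $T$. Let $w_\si\in W$ be its image. Since $\si$ fixes $\C{B}(K)$, we have $\theta^\gm_{w_\si C}(x)=n_\si\theta^\gm_C(x)$ for all $x\in\C{B}(K)$. The translation parts cancel in $\theta^\gm_C(x)-\theta^\gm_{-C}(a)$, so $p_{w_\si C}(x)=w_\si p_C(x)$ for $x\in X$. It follows that $w_\si p=p$.

Thus the pair $(g_0Pg_0^{-1},g_0Mg_0^{-1})$ is defined over $K$, and so it is $G(K)$-conjugate to $(P,M)$. In other words, $g_0\in g_1M(K')$ for some $g_1\in G(K)$. Multiplying by $T(K)$, we can take $g_1$ in the image of $G^{\rm sc}(K)$.

When studying $E_p$ and $F_p$, we may replace $\gm$, $g_0$ and $X$ by $g_1^{-1}\gm g_1$, $g_1^{-1}g_0$ and $g_1^{-1}X$, keeping the vectors $o_C$. We may and will assume that $g_0\in M(K')$, and hence that $\gm\in M(K)$.
\end{Emp}

The fixed locus $\Fl^\zeta$ is the disjoint union of the closed orbits $M^{\rm sc}(K)\nu$, where $\nu\in\wt{W}_M\backslash\wt{W}$. Each of them is an affine flag variety of $M^{\rm sc}$. Every $x\in\Fl$ lies in $N(K)y$ for a unique $y\in\Fl^\zeta$, namely $y=\lim_{c\to0}\zeta(c)x$. Since $\zeta$ commutes with $\gm$, we have $y\in X$ whenever $x\in X$.

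\begin{Lem}\label{L:base}
The set $Y_p:=E_p\cap\Fl^\zeta$ is a projective subvariety of a single orbit $M^{\rm sc}(K)\nu$, and $E_p=X\cap N(K)Y_p$.
\end{Lem}

\begin{proof}
Let $x\in X\cap N(K)y$ with $y\in\Fl^\zeta$. If $p\in\ov{C}$, then $N\subseteq U_C$. As $g_0$ normalizes $N$, we get $p_C(x)=p_C(y)$. By \ref{E:orth}(c), it follows that $x\in E_p$ if and only if $y\in E_p$.

For $y\in M^{\rm sc}(K)\nu$ and $\chi\in X^*(M)$ we have $\lan\chi,\theta^\gm_C(y)\ran=\lan\chi,\nu b\ran-\val\chi(g_0)$. If $y\in Y_p$, then by \ref{E:strata}(c) the numbers $\lan\chi,\nu b\ran$ are determined by $p$. By \ref{E:base}(a) they determine the affine functions $\chi\circ\nu$, hence the coset $\wt{W}_M\nu$.

For this coset, every $y\in X\cap M^{\rm sc}(K)\nu$ satisfies $(p,p_C(y))=(p,p)$ when $p\in\ov{C}$. So the minimum of $(p,\cdot)$ on $D(y)$ is $(p,p)$. Hence $Y_p=F_p\cap M^{\rm sc}(K)\nu$, which is projective.
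\end{proof}

\section{Proof of Theorem~\ref{T:dec}}

\subsection{A deformation of the affine bundle}

We keep the assumptions of \ref{E:rational}, and write $Y:=Y_p$ and $E:=E_p$. The goal of this subsection is the following result.

\begin{Thm}\label{T:lift}
The set $E$ is locally closed, and $E\to Y$ is an iterated affine bundle of some rank $d$. Moreover, there is a projective subvariety $F\subseteq X$, containing $E$ as an open subset, such that:

\smallskip

(a) the map $R\Gamma_c(E,\B{L})\to R\Gamma(F,\B{L})$ has a left inverse for $\B{L}=\B{Z}/\ell^j$, $\B{Z}_\ell$ and $\qlbar$;

\smallskip

(b) for every $x\in F$, every chamber $C$ and every $C$-dominant $\chi\in X^*(T)$,
\[
\lan\chi,\theta^\gm_C(x)\ran\leq\max_{y\in Y}\,\lan\chi,\theta^\gm_C(y)\ran+v\lan\chi,\rho_C-\rho_{C^p}\ran.
\]
\end{Thm}

\begin{proof}
The statement does not involve the point $a$. So we may replace $I$ and $b$ by their conjugates under an element of $W$, and assume that $Y\subseteq LM/(I\cap LM)$. Let $\mathbf{B}$ be the Borel subgroup whose preimage is $I$.

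\smallskip

\noindent{\bf Step 1. The deformation.} Put $\gm_s:=\gm\,\zeta(1+s)$ and $\tau_s:=\tau\,\zeta(1+s)$. Let $\mathfrak{n}_i\subseteq\Lie N$ be the subspace of $\zeta$-weight $i>0$. The series
\[
\det(1-\Ad\gm_s\mid\mathfrak{n}_i)=\prod_{\lan\al,\zeta\ran=i}\big(1-\al(\tau)(1+s)^i\big)
\]
lies in $k[[s,t]]$, and it is non-zero both modulo $s$ and modulo $t$. By Weierstrass preparation it is a unit times a distinguished polynomial $f_i\in k[[s]][t]$, and $f_i(0)\neq0$. Put $f:=\prod_if_i$ and $d:=\deg f$. Let $R$ be the ring of integers of a finite extension of $k((s))$ over which $f$ splits. Put $S:=\Spec R$, and let $\mathbf{k}$ be an algebraic closure of the fraction field of $R$.

For an $R$-algebra $Q$, let $\C{O}_Q$ be the $(tf)$-adic completion of $Q[t]$, and put $\C{K}_Q:=\C{O}_Q[1/tf]$. Note that $\C{O}_R=R[[t]]$, so $\gm_s\in M(\C{K}_R)$. For $H=G,P,M,N$, let $\C{I}_H(Q)\subseteq H(\C{O}_Q)$ consist of the elements whose value at $t=0$ lies in $\mathbf{B}$. Let $\cGr_H$ and $\cFl_H$ be the \'etale sheafifications of $Q\mapsto H(\C{K}_Q)/H(\C{O}_Q)$ and $Q\mapsto H(\C{K}_Q)/\C{I}_H(Q)$.

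Thus $\cGr_H$ is the Beilinson--Drinfeld Grassmannian for the zeros of $tf$, and $\cFl_H\to\cGr_H$ is a fibration with fiber $H/(H\cap\mathbf{B})$. The ind-scheme $\cFl_G$ is ind-projective over $S$, and its special fiber is $LG/I$. A modification at $t=0$ is in particular a modification along $tf=0$, so we have a closed embedding $Y_S:=Y\times S\hookrightarrow\cFl_M$. We define $\C{E}\subseteq\cFl_P$ to be the fixed locus of $\gm_s$ in the preimage of $Y_S$. The $k$-points of its special fiber form the set $E$.

\smallskip

\noindent{\bf Step 2. The map $\C{E}\to Y_S$ is an iterated affine bundle of rank $d$.} Let $N_{>i}\subseteq N$ be generated by the root groups with $\lan\al,\zeta\ran>i$. Define $\C{E}^i$ in the same way as $\C{E}$, using $P/N_{>i}$ and the image of $\C{I}_P$. It suffices to show that $\C{E}^0=Y_S$, and that $\C{E}^i\to\C{E}^{i-1}$ is a torsor under a vector bundle of rank $\deg f_i$.

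Using translates of the big cell, cover $Y$ by open sets $\Spec Q_0$ on which the tautological point lifts to some $\wt{y}\in M(Q_0[t,t^{-1}])$. Since $Y$ is reduced and fixed by $\gm$, the element $\wt{\gm}:=\wt{y}^{-1}\gm_s\wt{y}$ lies in $\C{I}_M(Q_0\otimes R)$. In particular, $\C{E}^0=Y_S$. Over such an open set, a $Q$-point of $\C{E}$ is locally of the form $\wt{y}u$, where $u\in N(\C{K}_Q)/\C{I}_N(Q)$ satisfies $u^{-1}\wt{\gm}u\wt{\gm}^{-1}\in\C{I}_N(Q)$. The same description holds for each $\C{E}^i$.

The kernel of $N/N_{>i}\to N/N_{>i-1}$ is central, and it is $M$-equivariantly isomorphic to $\mathfrak{n}_i$. The image of $\C{I}_N(Q)$ meets it in a free $\C{O}_Q$-lattice $\mathfrak{l}\subseteq\mathfrak{n}_i\otimes\C{K}_Q$. The operator $\phi:=\Ad\wt{\gm}-1$ preserves $\mathfrak{l}$. Its determinant is a unit times $f_i$, so it is invertible over $\C{K}_Q$.

The lifts to $\C{E}^i$ of a point of $\C{E}^{i-1}$ are the solutions $z\in(\mathfrak{n}_i\otimes\C{K}_Q)/\mathfrak{l}$ of a congruence $\phi(z)\equiv z_0\pmod{\mathfrak{l}}$. They form a torsor under $\phi^{-1}\mathfrak{l}/\mathfrak{l}\cong\mathfrak{l}/\phi\mathfrak{l}$. This $Q$-module is finitely presented, commutes with base change, and has dimension $\deg f_i$ when $Q$ is a field. Since $Y_S$ is reduced, it is a vector bundle of this rank.

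\smallskip

\noindent{\bf Step 3. Definition of $F$.} By \cite[Theorem~A]{HR}, $\cGr_P$ is the attractor of the $\B{G}_m$-action on $\cGr_G$ given by $\zeta$. Now $\cGr_G$ is an increasing union of closed invariant subschemes of projective spaces over $S$ with linear actions, and the attractor of such a projective space is a disjoint union of locally closed subschemes. So $\cGr_P\to\cGr_G$ is a locally closed embedding on each connected component. The same holds for $\cFl_P\to\cFl_G$, because $P/(P\cap\mathbf{B})$ is locally closed in $G/\mathbf{B}$.

By Lemma~\ref{L:base} and Step~2, $\C{E}$ is a closed subscheme of finite type of one connected component of $\cFl_P$. Hence it is locally closed in $\cFl_G$. Let $\C{F}$ be its closure, which is projective over $S$, and let $F$ be the reduced special fiber of $\C{F}$. Then $E$ is open in $F$. Also $F\subseteq X$, because $\C{F}$ is fixed by $\gm_s$ and lies in the neutral component.

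\smallskip

\noindent{\bf Step 4. Proof of (a).} Since $f(0)\neq0$, the geometric generic fiber of $\cFl_G$ is the product of the affine flag variety at $t=0$ and the affine Grassmannians at the distinct roots of $f$. In this product, $Y_{\mathbf{k}}$ is embedded by $y\mapsto(y,1)$. Accordingly, $\C{E}_{\mathbf{k}}$ is the product of a factor at $t=0$ and a factor $E'$ at the roots of $f$. The operators $\phi$ of Step~2 are invertible at $t=0$, so the first factor is $Y_{\mathbf{k}}$. Thus
\[
\C{E}_{\mathbf{k}}=Y_{\mathbf{k}}\times E'\quad\text{and}\quad\C{F}_{\mathbf{k}}=Y_{\mathbf{k}}\times\ov{E'},
\]
where $E'$ is smooth and connected of dimension $d$.

Consider the composition
\[
R\Gamma_c(E)\to R\Gamma(F)\to R\Gamma(\C{F}_{\mathbf{k}})\to R\Gamma(Y_{\mathbf{k}})(-d)[-2d],
\]
in which the second map is specialization and the third one is the trace map of $\ov{E'}$. It coincides with the composition $R\Gamma_c(E)\to R\Gamma_c(\C{E}_{\mathbf{k}})\to R\Gamma(Y_{\mathbf{k}})(-d)[-2d]$ of specialization and trace. By Step~2, the trace identifies the direct image with compact support of $\B{L}$ under $\C{E}\to Y_S$ with $\B{L}(-d)[-2d]$. So both of the latter maps are isomorphisms, which proves (a).

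\smallskip

\noindent{\bf Step 5. Proof of (b).} Let $x\in F(k)$. Since $\C{E}$ is flat over $S$, its generic fiber is open and dense in $\C{F}$. Hence, for some finite extension $R'\subseteq\mathbf{k}$ of the discrete valuation ring $R$, there is an $R'$-point of $\C{F}$ whose special point is $x$ and whose generic point lies in $\C{E}$. As $R'[[t]]$ is strictly henselian, this point is represented by some $g\in G(R'[[t]][1/tf])$.

Write $K'=k((t'))$. Let $\Sigma\subseteq\mathbf{k}$ be the set of zeros of the series $tf\in R'[[t']]$ in the open unit disc. For $c\in\Sigma$ put $K_c:=\mathbf{k}((t'-c))$, and give it the valuation $\val_c$ with $\val_c(t'-c)=\val(t')$. Weierstrass preparation shows that every non-zero $\varphi\in R'[[t']][1/tf]$ and its reduction $\ov{\varphi}\in K'$ satisfy
\begin{equation}\label{Eq:weier}
\val(\ov{\varphi})\geq\sum_{c\in\Sigma}\val_c(\varphi).
\end{equation}

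Let $\varphi$ be a non-zero coordinate of $g^{-1}g_0\xi_\chi$ in a weight basis, and let $\mu$ be its weight. By \eqref{Eq:norm}, the left side of (b) is the maximum of the numbers $\lan\mu,b\ran-\val(\ov{\varphi})$. We estimate the terms of \eqref{Eq:weier} one by one.

At $c=0$ the element $g$ represents a point of $Y(\mathbf{k})$, by Step~4. Upper bounds on $|g_0\xi_\chi|_y$ are closed conditions defined over $k$, so
\begin{equation}\label{Eq:zero}
\lan\mu,b\ran-\val_0(\varphi)\leq\max_{y\in Y}\,\lan\chi,\theta^\gm_C(y)\ran.
\end{equation}

Let $c\neq0$. Then $\val_c$ is trivial on $K'$, so $g_0$ fixes the origin of $\C{B}(K_c)$. By the definition of $\C{E}$, the point $x_c:=g_0^{-1}g\cdot0$ lies in $N(K_c)\cdot0$ and is fixed by $\tau_s$. Hence $\theta_{C^p}(x_c)=0$. Using \eqref{Eq:norm}, \eqref{Eq:gallery} and Lemma~\ref{L:edge}(a), we get
\begin{equation}\label{Eq:other}
-\val_c(\varphi)\leq\lan\chi,\theta_C(x_c)\ran\leq\sum_{\al\in\Phi_C\sm\Phi_{C^p}}\val_c(1-\al(\tau_s))\,\lan\chi,\check{\al}\ran.
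\end{equation}

Applying \eqref{Eq:weier} to $1-\al(\tau_s)\in R'[[t']]$, we find that $\sum_{c\neq0}\val_c(1-\al(\tau_s))\leq\val(1-\al(\tau))\leq v$. The coroots occurring in \eqref{Eq:other} add up to $\rho_C-\rho_{C^p}$. So (b) follows by adding \eqref{Eq:zero} to the inequalities \eqref{Eq:other} and using \eqref{Eq:weier}.
\end{proof}

\subsection{Completion of the proof}

\begin{Lem}\label{L:support}
The variety $F$ of Theorem~\ref{T:lift} is contained in $F_p$.
\end{Lem}

\begin{proof}
Let $x\in F$, and let $\chi$ be $C$-dominant. For $y\in Y$, the point $g_0^{-1}y$ lies in $M(K')\cdot V$, so $\theta^\gm_C(y)=\theta^\gm_{C^p}(y)$. Also $o_C\leq_Co_{C^p}$, because the family $(o_C)_C$ is negative. Hence Theorem~\ref{T:lift}(b) gives $y\in Y$ such that $\lan\chi,p_C(x)\ran\leq\lan\chi,p_{C^p}(y)\ran$.

By \ref{E:orth}(b) and \ref{E:strata}(c), the vector $p-p_{C^p}(y)$ is a non-negative combination of $C^p$-positive coroots of $M$. These are $C$-positive, so $\lan\chi,p_C(x)\ran\leq\lan\chi,p\ran$. Thus $p_C(x)\leq_Cp$ for all $C$, which means that $p\in D(x)$.
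\end{proof}

\begin{Emp}
\begin{proof}[Proof of Theorem~\ref{T:dec}(b),(c)]
Part (b) follows from Lemma~\ref{L:base} and Theorem~\ref{T:lift}.

By \ref{E:finite}, the non-empty pieces outside $X_0$ can be listed as $E_{p_1},E_{p_2},\ldots$ so that the lengths of the $p_j$ do not decrease. By \ref{E:strata}(b), the set
\[
X_j:=X_0\cup E_{p_1}\cup\ldots\cup E_{p_j}=X_0\cup F_{p_1}\cup\ldots\cup F_{p_j}
\]
is a projective variety. By \ref{E:finite}, every subvariety of $X$ of finite type lies in some $X_j$.

Let $F$ be the variety attached to $p_j$ by Theorem~\ref{T:lift}. By Lemma~\ref{L:support}, we have $X_j\sm X_{j-1}=E_{p_j}\subseteq F\subseteq X_j$. So the map $R\Gamma_c(E_{p_j})\to R\Gamma(F)$ factors through $R\Gamma(X_j)$, and by Theorem~\ref{T:lift}(a) the triangle $R\Gamma_c(E_{p_j})\to R\Gamma(X_j)\to R\Gamma(X_{j-1})$ splits. Dualizing, we get split exact sequences
\[
0\to H_i(X_{j-1})\to H_i(X_j)\to H_{i-2d_{p_j}}(Y_{p_j})(d_{p_j})\to0.
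\]
For $k=\B{C}$ the same holds over $\B{Z}$, since split exactness of a sequence of finitely generated abelian groups can be checked after tensoring with all $\B{Z}_\ell$. Passing to the limit over $j$ proves (c).
\end{proof}
\end{Emp}

Theorem~\ref{T:main} follows by taking $X_0=\bigcup_{w\in\Omega}\Fl^{\leq w}_\gm$.

\section{Proof of Theorem~\ref{T:sharp}}

In this section $k$ has characteristic zero, $\B{L}=\qlbar$, and Tate twists are omitted. We take $G=\GL_3$ or $\GL_5$, with $T$ diagonal and $I$ upper triangular modulo $t$. The order $\preceq$ refers to the chamber $C=C_0=\{q_1>q_2>\ldots\}$.

\subsection{Preliminaries in type $A$}

\begin{Not}\label{N:typeA}
(a) We write points of $V$ as vectors modulo $(1,\ldots,1)$, and put $\al_i:=e_i-e_{i+1}$. For $\mu\in\La$ and a permutation $\si=\si_1\si_2\ldots$, let $[\mu;\si]$ be the alcove containing $\mu+\epsilon(\si_1,\si_2,\ldots)$ for small $\epsilon>0$. Then $A_0=[0;12\ldots]$, and $[\mu;\si]=zA_0$, where $z(q)=\mu+(q_{\si_1},q_{\si_2},\ldots)$.

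\smallskip

(b) Let $\si'$ be obtained from $\si$ by exchanging the entries in positions $i<j$. Then
\[
[\mu;\si]\prec[\mu+e_i-e_j;\si'],\qquad\text{and}\qquad[\mu;\si]\prec[\mu;\si']\ \text{ if }\si_i<\si_j.
\]

\smallskip

(c) Let $*$ be the involution of $V$ which reverses the coordinates and changes their signs. It preserves $C$ and $A_0$, hence also $\preceq$, the Bruhat order and regularity.

\smallskip

(d) In this section $\rho$ always denotes $(1,0,-1)$. For $G=\GL_3$ and $l\geq1$ put
\[
y_l:=\dt(A_0,[l\rho;123]),\qquad z_l:=\dt([0;213],[l\rho;312])=\dt([-\al_1;213],[l\rho-\al_1;312]).
\]
\end{Not}

\begin{Lem}\label{L:covers}
If $y<y_l$, then $y\leq z_l$ or $y\leq z_l^*$.
\end{Lem}

\begin{proof}
Write $y=\dt(A,B)$ with $(A,B)$ positive. Every positive pair representing $y_l$ is a translate of $(A_0,[l\rho;123])$. So, by Lemma~\ref{L:pairs}(b), we may assume that $A_0\preceq A$ and $B\preceq[l\rho;123]$. One of these relations is strict. We use Lemma~\ref{L:pairs}(a) in each case.

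If $A_0\prec A$, then $A$ lies above one of $[0;213]$, $[0;132]$ and $[0;321]$. Up to $*$, we may assume that $A\succeq[0;213]$. Since $B\preceq[l\rho;312]$, we get $y\leq z_l$.

If $B\prec[l\rho;123]$, then $B$ lies below one of $[l\rho-\al_1;213]$, $[l\rho-\al_2;132]$ and $[l\rho-\al_1-\al_2;321]$. Up to $*$, we may exclude the second one, and then $B\preceq[l\rho-\al_1;312]$. Since $[-\al_1;213]\preceq A_0\preceq A$, we again get $y\leq z_l$.
\end{proof}

\begin{Emp}\label{E:cell}
{\bf A Schubert cell.} The cell $Iy_l$ consists of the points $uy_l$, where $u$ is upper unitriangular and $u_{12}$, $u_{23}$, $u_{13}$ are polynomials in $t$ of degrees less than $l$, $l$, $2l$. Let $\gm_1\in\mathfrak{gl}_3(\C{O})$. The point $uy_l$ is fixed by $1+t^l\gm_1$ if and only if $(u^{-1}\gm_1u)_{13}\equiv0\pmod{t^l}$. Let $\xi$ be the last column of $u$, and let $\eta$ be the first row of $u^{-1}$. Then $\eta\xi=0$, and the condition reads
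\begin{equation}\label{Eq:cell}
\eta\gm_1\xi\equiv0\pmod{t^l}.
\end{equation}
\end{Emp}

\subsection{The examples}

\begin{Emp}
\begin{proof}[Proof of Theorem~\ref{T:sharp}(a)]
Put $l:=v+h$ and $J:=\{\al_2,\al_3\}$, and view $\GL_3$ as the middle block of $\GL_5$.

\smallskip

\noindent{\bf Step 1. The element $\gm$.} Choose a general $\gm_1\in\mathfrak{gl}_3(k)$, and put
\[
\gm':=t^{h\rho}(1+t^v\gm_1)t^{-h\rho},\qquad\gm:=\diag(2,\gm',3).
\]
Then $v(\gm)=v$. We can take $g_0=t^{h\rho}g$, where $g\in\GL_3(k)$ diagonalizes $\gm_1$ and has no vanishing minors. Formula \eqref{Eq:norm} for $\GL_3$ gives $\theta^\gm_{C'}(0)=h(\rho_{C'})_J$ for every chamber $C'$, so $h(\gm)=h$.

Put $\mu:=(2l+1,l,0,-l,-2l-1)$, $B:=[\mu;52341]$ and $y:=\dt(A_0,B)$. Then $\dt_J(A_0,B)=y_l$. The idempotents of $\C{O}[\gm]$ split every $\gm$-stable lattice according to the three blocks. So $X':=\Fl_\gm\cap\SL_3(K)y$ is open and closed in $\Fl_\gm$, and it is the affine Springer fiber of $\gm'$. This is isomorphic to the fiber of the split equivalued element $t^v\gm_1$ of the Lie algebra. Hence it has dimension $3v$ by \cite{KL}, and it is paved by affine spaces by \cite{GKM2}. In particular, its homology is spanned by algebraic cycles.

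\smallskip

\noindent{\bf Step 2. The set $\Omega$.} Put
\[
A':=[(-1,-1,1,1,0);43215],\qquad B':=[\mu+e_3-e_5;51234],\qquad w:=\dt(A',B'),
\]
and $\Omega:=\{w,w^*\}$. The displayed vertices of $A'$ and $B'$ differ by $(l+1)(2,1,0,-1,-2)$. So both elements of $\Omega$ are $(l+1)$-regular. Let $Z:=\Fl^{\leq w}\cup\Fl^{\leq w^*}$.

We claim that $y\notin Z$. The points $q=(0,0,1,1,1)$ and $q'=(0,1,1,1,1)$ are vertices of $A_0$. By \eqref{Eq:inv} and semicontinuity, $y\leq w$ would imply $\inv(q,yq')\leq\inv(q,wq')$. However, \ref{N:typeA}(a) gives
\[
\inv(q,yq')=(2l+2,l+1,0,-l,-2l-2),\qquad\inv(q,wq')=(2l+2,l,1,-l,-2l-2).
\]
So $y\not\leq w$. Since $y^*=y$, we also have $y\not\leq w^*$.

Next we claim that $Z$ contains $\dt(A_0,B_1)$ for every $B_1\in\wt{W}_JB$ with $\dt_J(A_0,B_1)<y_l$. By Lemma~\ref{L:covers} and symmetry, we may assume that $\dt_J(A_0,B_1)\leq z_l$. Comparing the integer parts of the roots, we find that $A'_J=[-\al_1;213]$ and $B'_J=[l\rho-\al_1;312]$ in the notation for $\GL_3$. Thus $\dt_J(A',B')=z_l$. By \ref{N:typeA}(b),
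\[
A'\prec[(0,-1,1,0,0);13245]\prec A_0,\qquad[\mu-e_2+e_3;54231]\prec B',
\]
and $[\mu-e_2+e_3;54231]$ lies in $\wt{W}_JB$. The vertex of $B_1$ in $\La$ has outer coordinates $\pm(2l+1)$ and middle coordinates in $[-l,l]$. So $\si B_1\subseteq C$ for some permutation $\si$ of the middle coordinates, and then the pair $(\si A_0,\si B_1)$ is positive. Proposition~\ref{P:levi} gives $\dt(A_0,B_1)\leq w$.

Thus, in the affine flag variety $\SL_3(K)y$, the set $Z$ misses the Schubert cell of $y_l$ and contains its boundary.

\smallskip

\noindent{\bf Step 3. A non-algebraic class.} The surface $\ov{\Sigma}:=\{(\xi,\eta)\in\B{P}^2\times\B{P}^2\mid\eta\xi=\eta\gm_1\xi=0\}$ is the blow-up of the plane at the three eigenlines of $\gm_1$. The curves $\{\xi_3=0\}$ and $\{\eta_1=0\}$ on it are projective lines. They meet at two points, one with $\xi_2=0$ and one with $\eta_2=0$. Let $D$ be their union, and put $\Sigma:=\ov{\Sigma}\sm D$. Since $H_1(\ov{\Sigma})=0$, the boundary map $H^2(\Sigma)=H_2^{BM}(\Sigma)\to H_1(D)\neq0$ is surjective. It kills the classes of curves, so $H^2(\Sigma)$ is not spanned by divisor classes.

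In the affine flag variety of $\SL_3$, let $U$ be the set of $\gm'$-fixed points in $t^{h\rho}Iy_v$. It is a closed subvariety of the cell $Iy_l$. By \ref{E:cell}, we have $U\cong\Sigma(\C{O}/t^v)\times\B{A}^v$. So $U$ is smooth and irreducible of dimension $3v$, and the projection $U\to\Sigma$ has a section. Hence there is a class $\omega\in H^2(U)=H^{BM}_{6v-2}(U)$ outside the span of divisor classes. By the Gysin sequence, $\omega$ has non-zero restriction to every dense open subset of $U$.

\smallskip

\noindent{\bf Step 4. Conclusion.} Put $Z':=Z\cap X'$. By Step~2, $Z'$ is disjoint from $U$ and contains $\ov{U}\sm U$. Suppose that \eqref{Eq:map} is injective for $i=6v-3$. Then so is $H_{6v-3}(Z')\to H_{6v-3}(Z'\cup U)$, hence $\omega$ is the restriction of a class in $H_{6v-2}(Z'\cup U)$.

By Step~1, in some projective subvariety of $X'$ this class becomes a combination of algebraic cycles of dimension $3v-1$. Since $\dim U=\dim X'$, there is a dense open subset of $U$ which is open in $X'$ and avoids these cycles. Then $\omega$ vanishes on this subset, contradicting Step~3.
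\end{proof}
\end{Emp}

\begin{Emp}
\begin{proof}[Proof of Theorem~\ref{T:sharp}(b)]
Put $l:=v-1$, $\gm_1:=\diag(t,1,0)$ and $\gm:=1+t^l\gm_1$, so that $v(\gm)=v$. The set $\Omega:=\{z_l,z_l^*\}$ consists of $l$-regular elements. Let $Z:=\Fl^{\leq z_l}\cup\Fl^{\leq z_l^*}$ and $U:=\Fl_\gm\cap Iy_l$.

Condition \eqref{Eq:cell} becomes $u_{12}u_{23}\equiv tu_{13}\pmod{t^l}$. Hence $U\cong\{c_1c_2=0\}\times\B{A}^{3l-1}$, where $c_1:=u_{12}(0)$ and $c_2:=u_{23}(0)$. Let $U_1=\{c_2=0\}$ and $U_2=\{c_1=0\}$ be its components, and consider the $(3l-1)$-dimensional cycle
\[
\Gamma:=\dv_{\ov{U}_1}(c_1)-\dv_{\ov{U}_2}(c_2).
\]
It is homologous to zero in $\Fl_\gm$. The two copies of $\ov{U_1\cap U_2}$ cancel, so $\Gamma$ is supported on $\ov{U}\sm U$, which lies in $Z_\gm$ by Lemma~\ref{L:covers}. It remains to show that $[\Gamma]\neq0$ in $H_{6l-2}(Z_\gm)$.

Let $\pr:\Fl\to\Gr$ be the projection to the affine Grassmannian, and let $\Gr^{l\rho}$ be the $G(\C{O})$-orbit of $t^{l\rho}$. The map $\pr$ identifies $Iy_l$ with the open $I$-orbit in $\Gr^{l\rho}$. The set $\pr(Z)$ lies in the closure of $\Gr^{l\rho}$ and misses this open orbit. For $g\in G(\C{O})$, the point $gt^{l\rho}$ is fixed by $\gm$ if and only if \eqref{Eq:cell} holds for the last column $\xi$ of $g$ and the first row $\eta$ of $g^{-1}$. Explicitly, the condition is $t\eta_1\xi_1+\eta_2\xi_2\equiv0\pmod{t^l}$.

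Let $U'$ be the open part of the fixed locus in $\Gr^{l\rho}$ on which $\eta_2$ is a unit. Normalizing $\eta_2=1$ and eliminating $\xi_2$, we see that $U'$ is an $\B{A}^l$-bundle over the scheme of $\C{O}/t^l$-points of the smooth surface
\[
\{(1-t)\eta_1\xi_1+\eta_3\xi_3=0\}\subseteq\B{A}^2\times\B{P}^1.
\]
So $U'$ is smooth and irreducible of dimension $3l$. It is open in $\pr(\ov{U}_1)$ and disjoint from $\pr(\ov{U}_2)$. On $U'$ we have $c_1=-1/\eta_1(0)$, and the function $\eta_1(0)$ has zeros. Therefore $\pr_*\Gamma$ restricts to a non-zero cycle on $U'\cap\pr(Z_\gm)$. This is a proper closed subset of $U'$, so the cycle has top dimension there, and its Borel--Moore class is non-zero. Hence $[\Gamma]\neq0$.
\end{proof}
\end{Emp}

\end{document}
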